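\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\GGr}{\mathbb G}
\newcommand{\Cat}{\mathscr C}
\newcommand{\Vect}{\mathscr V}
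\newcommand{\Set}{\mathscr S}
\newcommand{\KG}{\mathbf K}
\newcommand{\aw}{\mathbf a}
\newcommand{\bw}{\mathbf b}
\newcommand{\cw}{\mathbf c}
\newcommand{\iw}{\mathbf i}
\newcommand{\jw}{\mathbf j}
\newcommand{\rw}{\mathbf r}
\newcommand{\xw}{\mathbf x}
\newcommand{\yw}{\mathbf y}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spanlin}{span}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Which quantum groups come from graph categories?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromada proved that group-theoretical and skew graph categories describe semidirect products of a group dual with the automorphism group of a graph. We remove his closure assumptions and classify, for every graph, the quantum groups of all graph categories containing one fixed partition. We then characterize all graph-theoretic quantum groups of dimension $n\ge 8$: they are those whose intertwiner spaces are spanned by non-negative integer matrices. The bound $8$ is optimal. We also determine the graphs that produce every such quantum group containing their automorphism group. For a general graph, it is undecidable which quantum groups it produces.
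\end{abstract}

\maketitle

\section*{Introduction}

This article is concerned with the quantum groups whose intertwiners count graph homomorphisms. Man\v cinska and Roberson \cite{MR19} associated an orthogonal compact matrix quantum group of dimension~$n$ to every \emph{graph category}~$\Cat$ and every graph~$G$ on $n$ vertices. We say that this quantum group \emph{arises from}~$G$, and such quantum groups are called \emph{graph-theoretic}. They include the easy quantum groups of Banica and Speicher \cite{BS09} and the classical and quantum automorphism groups of graphs. Further families were studied recently in \cite{SS25,KKSZ26}.

The easy quantum groups are classified \cite{RW16}. A large part of them comes from the categories containing the partition~$\Pi$ with upper row $\mathsf{aab}$ and lower row $\mathsf{baa}$. These are semidirect products $\hat\Gamma\rtimes S_n$, where $\Gamma=\Z_2^{*n}/A$, by a theorem of Raum and Weber \cite{RW15}. Maa\ss en \cite{Maa18} treated non-easy products $\hat\Gamma\rtimes S_n$ by means of \emph{skew} categories, which come with modified operations and modified linear maps. Gromada \cite{Gro20} extended both results to graphs. His main theorem \cite[Theorem~4.18]{Gro20} states that a skew graph category yields $\hat\Gamma\rtimes\Aut K$ for a certain spanning subgraph $K$ of~$G$. An ordinary graph category falls under this theorem if it is closed under all graph quotients. Every such category contains~$\Pi$, but the converse fails. Gromada also computed the intertwiners of $\hat\Gamma\rtimes H$ for an arbitrary permutation group~$H$, without a description by bilabelled graphs \cite[Sect.~5.3]{Gro20}.

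Our aim is to remove the closure assumption, and afterwards also the assumption $\Pi\in\Cat$. The combinatorics is done in Sections \ref{sec.prelimcomb} and~\ref{sec.comb} and the quantum groups are treated in Sections \ref{sec.prelimQG}--\ref{sec.conv}. Sections \ref{sec.prelimcomb} and~\ref{sec.prelimQG} only collect known material.

In Section~\ref{sec.comb}, we study the vectors that count homomorphisms from labelled graphs to~$G$. We call $H\subset S_n$ \emph{$G$-closed} if it is the stabilizer of a set of such vectors. We write $M_G(H)$ for the monoid of maps $V(G)\to V(G)$ preserving the supports of all the $H$-invariant ones. In Section~\ref{sec.QG}, we prove a structure theorem for arbitrary non-negative intertwiners (Theorem~\ref{T.nonneg}). Gromada's theorem is a special case of it, and it leads to the following classification.

\begin{customthm}{A}[Theorem~\ref{T.class}]
Let $G$ be any graph. The quantum groups associated to $G$ and the graph categories containing~$\Pi$ are exactly the products $\hat\Gamma\rtimes H$, where $H$ is $G$-closed and $\Gamma=\Z_2^{*n}/A$ for an $M_G(H)$-invariant normal subgroup~$A$.
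\end{customthm}

In Section~\ref{sec.conv}, we turn to arbitrary graph categories. We call a quantum group \emph{positive} if its intertwiner spaces are spanned by matrices with non-negative integer entries. A quantum group arising from~$G$ is positive and contains $\Aut G$. We determine when there is no further restriction. The answer involves \emph{projective cores}, a class which contains almost all graphs.

\begin{customthm}{B}[Theorem~\ref{T.core}]
For a graph $G$ on $n\ge3$ vertices, the following are equivalent.
\begin{enumerate}
\item $G$ is a projective core.
\item Every positive quantum group containing $\Aut G$ arises from~$G$.
\item Every product $\hat\Gamma\rtimes H$ with $H\supset\Aut G$ arises from~$G$.
\item The finite quantum group $\hat S_{n+1}\rtimes S_n$ arises from~$G$.
\end{enumerate}
\end{customthm}

This allows us to describe the whole class of Man\v cinska and Roberson.

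\begin{customthm}{C}[Theorem~\ref{T.all}]
For $n\ge8$, an orthogonal compact matrix quantum group of dimension~$n$ is graph-theoretic if and only if it is positive, and all of them arise from one explicit graph~$G_n$. For each $n$ with $2\le n\le7$, some positive quantum group of dimension~$n$ is not graph-theoretic.
\end{customthm}

In particular, for $n\ge8$, every product $\hat\Gamma\rtimes H$ comes from an ordinary graph category. For $2\le n\le 7$, we do not have a replacement for the characterization in Theorem~C, although Theorems A and~B still apply.

Theorem~A describes the quantum groups by the finite list of pairs $(H,M_G(H))$, and Theorem~B makes this list explicit for almost all graphs. One would like to have it explicitly for every graph. We show that this is impossible.

\begin{customthm}{D}[Theorem~\ref{T.undec}]
No algorithm decides, given a graph $G$ and a permutation group $H\subset S_{V(G)}$, whether $H$ arises from~$G$.
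\end{customthm}

Several of our tools have a history. The use of the powers~$G^s$, and the description of definable relations by maps preserving them, come from the Galois theory of clones \cite{Gei68,BKKR69}. The number $8$ is the threshold for rigid graphs found by Hedrl\'\i n and Pultr \cite{HP66}. Bichon \cite{Bic15} described all Hopf algebra quotients of the semidirect products in question. They are twisted in general, and the point of Theorem~\ref{T.nonneg} is that non-negativity excludes the twist. Hilbert's tenth problem was applied to homomorphism counts in \cite{IR95,HN11}, where the target of the homomorphisms is the unknown. In our reduction the unknown is the source.

\section{Preliminaries: Graphs, their categories, and polymorphisms}
\label{sec.prelimcomb}

\subsection{Graphs and words}

Graphs are finite and undirected. They may have loops, but no multiple edges. Adjacency is written $x\sim y$. Throughout, $G$ is a graph whose vertex set is identified with $V=\{1,\dots,n\}$, and $\End G$ is the monoid of homomorphisms $G\to G$.

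Let $g_1,\dots,g_n$ be the generators of the free product $\Z_2^{*n}$. For a word $\aw\in V^k$, put $g_\aw:=g_{a_1}\cdots g_{a_k}$. A map $\tau\colon V\to V$ acts on words letter by letter, and on $\Z_2^{*n}$ by $g_i\mapsto g_{\tau(i)}$. Given a set $M$ of such maps, a subgroup $A\subset\Z_2^{*n}$ is \emph{$M$-invariant} if $\tau(A)\subset A$ for all $\tau\in M$.

We view a vector $\xi\in(\C^n)^{\otimes k}$ as a function on~$V^k$. Its support is denoted by $\supp\xi$ and the standard basis by $(e_\iw)_{\iw\in V^k}$. The group $S_n$ acts by $\sigma e_\iw=e_{\sigma(\iw)}$.

\subsection{Graph categories}

We follow \cite{MR19}, with the conventions of \cite{Gro20}. A \emph{bilabelled graph} is a triple $\KG=(K,\aw,\bw)$, where $K$ is a graph and the \emph{input} $\aw$ and the \emph{output} $\bw$ are words over $V(K)$. The tensor product is the disjoint union, the composition glues the output of one graph to the input of the other, and the involution exchanges $\aw$ and~$\bw$. A \emph{graph category} is a set of bilabelled graphs that is closed under these operations and contains the null graph as well as the one-vertex graphs with labels $(x,x)$ and $(\emptyset,xx)$.

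If $|\aw|=k$ and $|\bw|=l$, then $T^G_\KG\colon(\C^n)^{\otimes k}\to(\C^n)^{\otimes l}$ is the matrix with entries
$$[T^G_\KG]_{\jw\iw}=\#\{\text{homomorphisms }\phi\colon K\to G\mid\phi(\aw)=\iw,\ \phi(\bw)=\jw\}.$$
The three operations become the tensor product, the product, and the adjoint of matrices \cite[Sect.~3]{MR19}. Partitions are the edgeless bilabelled graphs. In particular, $\Pi$ has two vertices $x,y$, input $xxy$, and output $yxx$. The matrix $T_\Pi:=T^G_\Pi$ depends only on~$n$.

\subsection{Polymorphisms}

The power $G^s$ has the vertex set~$V^s$, with $\xw\sim\yw$ if and only if $x_t\sim y_t$ for all~$t$. A \emph{polymorphism} of~$G$ is a homomorphism $f\colon G^s\to G$ with $s\ge1$. We call $G$ a \emph{projective core} if each polymorphism has the form $\sigma\circ\pi_t$, where $\sigma\in\Aut G$ and $\pi_t$ is a coordinate projection. We call $G$ \emph{rigid} if $\End G$ is trivial. Almost all graphs are rigid projective cores \cite{HN04,LN04}. Our proofs need the following two results.

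\begin{thm}[\cite{LT01,LN04}, see also {\cite[Sect.~4]{BCL24}}]
\label{T.cliques}
The complete graphs $K_n$ with $n\ge3$ and the odd cycles of length at least $3$ are projective cores.
\end{thm}

\begin{thm}[\cite{HP66}]
\label{T.HP}
No loopless graph on $n$ vertices with $2\le n\le7$ is rigid.
\end{thm}

\section{Homomorphism vectors}
\label{sec.comb}

\subsection{Closed groups and their monoids}

For a graph $K$ and $\aw\in V(K)^k$, put
$$\xi_{K,\aw}:=T^G_{(K,\emptyset,\aw)}=\sum_{\phi\colon K\to G}e_{\phi(\aw)}.$$
We call these the \emph{homomorphism vectors} of~$G$. They are all invariant under $\Aut G$.

\begin{defn}
For a subgroup $H\subset S_n$, let $\Vect_G^H$ be the set of $H$-invariant homomorphism vectors of~$G$. We say that $H$ is \emph{$G$-closed} if every permutation fixing all elements of $\Vect_G^H$ lies in~$H$. We put
$$M_G(H):=\{\tau\colon V\to V\mid\tau(\supp\xi)\subset\supp\xi\text{ for all }\xi\in\Vect^H_G\}.$$
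\end{defn}

The stabilizer of any set of homomorphism vectors is $G$-closed, and every $G$-closed group contains $\Aut G$.

\begin{lem}
\label{L.monoid}
Let $H\subset S_n$ be a subgroup and $M:=M_G(H)$.
\begin{enumerate}
\item If $f\colon G^s\to G$ is a polymorphism and $\sigma_1,\dots,\sigma_s\in H$, then the map $x\mapsto f(\sigma_1(x),\dots,\sigma_s(x))$ belongs to~$M$. In particular, $M\supset H\cup\End G$.
\item For every $\aw\in V^k$, some $\xi\in\Vect_G^H$ has the support $\{\tau(\aw)\mid\tau\in M\}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take $\xi=\xi_{K,\bw}\in\Vect_G^H$ and $\iw\in\supp\xi$. Since $\xi$ is $H$-invariant, there are homomorphisms $\phi_t\colon K\to G$ with $\phi_t(\bw)=\sigma_t(\iw)$. The homomorphism $f\circ(\phi_1,\dots,\phi_s)$ sends $\bw$ to the image of $\iw$ under the given map.

(2) For each map $\tau\notin M$, choose $\xi_\tau=\xi_{K_\tau,\bw_\tau}\in\Vect_G^H$ and $\iw_\tau\in\supp\xi_\tau$ with $\tau(\iw_\tau)\notin\supp\xi_\tau$. Form the disjoint union of all the $K_\tau$ and of new vertices $c_1,\dots,c_n$. Whenever $\iw_\tau$ has the letter~$i$ at some position, identify the letter of $\bw_\tau$ at that position with~$c_i$. Call the result~$K$. For $\rho\colon V\to V$, the number of homomorphisms $K\to G$ with $c_i\mapsto\rho(i)$ for all~$i$ is
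$$w(\rho)=\prod_{\tau\notin M}\xi_\tau(\rho(\iw_\tau)).$$
It is non-zero exactly for $\rho\in M$, and $w(\sigma\circ\rho)=w(\rho)$ for $\sigma\in H$. So, labelling $K$ by $c_{a_1}\cdots c_{a_k}$ gives the required vector $\sum_\rho w(\rho)e_{\rho(\aw)}$.
\end{proof}

\subsection{Projective cores}

The next proof uses the classical construction of \cite{Gei68,BKKR69}. We observe that for a projective core it controls the exact counts, and not only the support.

\begin{prop}
\label{P.power}
Let $G$ be a projective core with $n\ge2$. Let $\xi\in(\C^n)^{\otimes k}$ be a non-zero $\Aut G$-invariant vector with entries in~$\N_0$. Then $\left|\Aut G\right|\xi$ is a homomorphism vector of~$G$.
\end{prop}
\begin{proof}
Write $\xi=e_{\rw^1}+\dots+e_{\rw^s}$, with repetitions allowed. Label $K:=G^s$ by the vertices $a_j:=(r^1_j,\dots,r^s_j)$ for $j=1,\dots,k$, so that $\pi_t(\aw)=\rw^t$. The homomorphisms $K\to G$ are the maps $\sigma\circ\pi_t$, and these are pairwise distinct as $n\ge2$. Hence
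\[\xi_{K,\aw}=\sum_{\sigma\in\Aut G}\sum_{t=1}^s e_{\sigma(\rw^t)}=\left|\Aut G\right|\xi.\qedhere\]
\end{proof}

In the opposite direction, projective cores can be recognized from a single monoid.

\begin{prop}
\label{P.crit}
Let $n\ge3$. If every element of $M_G(S_n)$ is bijective or constant, then $G$ is a projective core.
\end{prop}
\begin{proof}
For a polymorphism $f\colon G^s\to G$ and $\sigma=(\sigma_1,\dots,\sigma_s)\in S_n^s$, put $f_\sigma(x):=f(\sigma_1(x),\dots,\sigma_s(x))$. By Lemma~\ref{L.monoid}(1), each $f_\sigma$ is bijective or constant.

Suppose that a vertex $v$ has a loop. If $v$ has a neighbour $w\ne v$, then the map fixing $w$ and sending all other vertices to~$v$ is an endomorphism with exactly two values, a contradiction. Otherwise, define $f(x,y):=v$ for $y=v$ and $f(x,y):=x$ for $y\ne v$. This is a polymorphism. Take $\sigma_1=\mathrm{id}$ and a transposition $\sigma_2=(v\;w)$. Then $f_\sigma$ sends $w$ to~$v$ and fixes everything else, again a contradiction.

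So, $G$ is loopless. It is not bipartite, since otherwise it would have an endomorphism with exactly two values. For $n=3$, this means $G=K_3$ and Theorem~\ref{T.cliques} applies.

Let $n\ge4$ and let $f$ be a polymorphism. As $G$ has an edge and no loop, the endomorphism $\rho(x):=f(x,\dots,x)$ is not constant. Hence it is bijective, so $\rho\in\Aut G$. Multiplying one $\sigma_t$ on the right by a transposition changes at most two values of~$f_\sigma$, whereas a bijection differs from a constant map in $n-1\ge3$ places. Consequently, all the $f_\sigma$ are bijective. If $x_t\ne y_t$ for all~$t$, we can choose $\sigma_t$ with $\sigma_t(1)=x_t$ and $\sigma_t(2)=y_t$, and we get $f(\xw)\ne f(\yw)$. Thus $f$ is a polymorphism of~$K_n$. By Theorem~\ref{T.cliques}, $f=\rho\circ\pi_t$ for some~$t$.
\end{proof}

\subsection{Rigid projective cores}

We need rigid projective cores of every order $n\ge8$. For odd $m\ge5$, let $W_m$ be the following graph on $m+3$ vertices. It contains the cycle $C=\Z_m$, a vertex~$h$ adjacent to all of~$C$, and two adjacent vertices $p,q$. Their further neighbours are
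$$C_p=\{0,1\},\qquad C_q=\{0,2,3\}.$$

\begin{defn}
Let $L$ be a loopless graph containing $W_m$ as an induced subgraph. Put $X:=V(L)\setminus(C\cup\{h\})$ and let $C_x$ be the set of neighbours of $x\in X$ in~$C$. We call $L$ an \emph{extension} of~$W_m$ if the following holds.
\begin{enumerate}
\item[(E1)] Each $x\in X$ has one or two neighbours in~$X$ and is not adjacent to~$h$.
\item[(E2)] The sets $C_x$ for $x\in X\setminus\{p,q\}$ are pairwise distinct edges of~$C$, different from $\{-1,0\}$, $\{0,1\}$, and $\{2,3\}$.
\item[(E3)] If $x,y\in X$ are adjacent and $\{x,y\}\ne\{p,q\}$, then $C_x\cap C_y=\emptyset$.
\end{enumerate}
\end{defn}

\begin{lem}
\label{L.wheel}
Let $L$ be an extension of~$W_m$.
\begin{enumerate}
\item Let $x,y\in X$. If $x'\sim y'$, $x'$ is adjacent to all of~$C_x$, and $y'$ is adjacent to all of~$C_y$, then $x'=x$ and $y'=y$.
\item The inclusion is the only homomorphism $W_m\to L$.
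\item $L$ is a rigid projective core.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Each $C_x$ contains an edge of~$C$, so it has no common neighbour in~$C$. It is not contained in $C_z$ for any $z\ne x$. Hence $x'\in\{x,h\}$, and likewise $y'\in\{y,h\}$. But $h$ has no neighbour in $X\cup\{h\}$.

(2) First, the neighbourhood of every vertex other than~$h$ induces a forest. In~$W_m$, the neighbourhoods of $0,1,2,3,p$ are the paths
$$(-1,h,1,p,q),\quad(2,h,0,p),\quad(1,h,3,q),\quad(4,h,2,q),\quad(1,0,q).$$
That of any other $c\in C$ is the path $(c-1,h,c+1)$, and that of~$q$ consists of the edges $\{0,p\}$ and $\{2,3\}$. By (E1)--(E3), passing to~$L$ adds only pendant or isolated vertices to these forests. The neighbourhood of a new vertex~$x$ consists of the edge~$C_x$ and at most two vertices not joined to it.

Let $\phi\colon W_m\to L$ be a homomorphism. The odd cycle $C$ is mapped into the neighbourhood of $\phi(h)$, so $\phi(h)=h$. Then $\phi|_C$ is an endomorphism of~$C$, hence an automorphism. The vertices $\phi(p),\phi(q)$ are each adjacent to both ends of an edge of~$C$, so they lie in $X\cup\{h\}$. Being adjacent, they lie in~$X$. Since $\phi(q)$ has three neighbours in~$C$, we get $\phi(q)=q$ and $\phi(C_q)=C_q$. The only edge in $C_q$ is $\{2,3\}$, so $\phi(0)=0$. The reflection $c\mapsto-c$ would send $C_p$ to $\{-1,0\}$, which is contained in no~$C_x$. So, $\phi|_C$ is the identity, and $\phi(p)=p$ by~(1).

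(3) An endomorphism of $L$ fixes $W_m$ pointwise by~(2), and then it fixes $X$ pointwise by (1) and~(E1). So, $L$ is rigid and every polymorphism $f\colon L^s\to L$ satisfies $f(x,\dots,x)=x$. Taking $x=h$ shows that $f(C^s)\subset C$. By Theorem~\ref{T.cliques}, the restriction of $f$ to $C^s$ is a projection, say~$\pi_1$.

Let $\xw\in V(L)^s$. Every vertex has a neighbour in~$C$. So, for each $c\in C$ adjacent to~$x_1$, there is $\cw\in C^s$ with $\cw\sim\xw$ and $c_1=c$. This shows that
\begin{equation}
\label{eq.nbrs}
f(\xw)\text{ is adjacent to every neighbour of $x_1$ in $C$.}
\end{equation}
If $x_1=h$, this forces $f(\xw)=h$. If $x_1\in X$, choose $\yw\sim\xw$ with $y_1\in X$. Then \eqref{eq.nbrs} for $\xw$ and~$\yw$, together with~(1), gives $f(\xw)=x_1$. If $x_1\in C$, choose $\yw\sim\xw$ with $y_1=h$. Then $f(\xw)\sim h$, so $f(\xw)$ is a vertex of~$C$ adjacent to $x_1-1$ and $x_1+1$. It must be~$x_1$. Thus $f=\pi_1$.
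\end{proof}

\begin{ex}[The graphs $G_n$]
\label{E.Gn}
For even $n\ge8$, put $G_n:=W_{n-3}$. For odd $n\ge9$, let $G_n$ be $W_{n-4}$ with one more vertex, adjacent to $3$, $4$, and~$p$. By Lemma~\ref{L.wheel}, $G_n$ is a rigid projective core on $n$ vertices.
\end{ex}

\subsection{Encoding Diophantine equations}

\begin{prop}
\label{P.H10}
From a polynomial $Q\in\Z[x_1,\dots,x_r]$, one can compute a loopless graph~$G$ with an isolated vertex, and two other vertices $a\ne b$, such that the following are equivalent.
\begin{enumerate}
\item $Q$ has a root in~$\Z^r$.
\item Some positive multiple of $e_a+e_b$ is a homomorphism vector of~$G$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $k:=2r$ and write
$$Q(y_1-y_2,\dots,y_{k-1}-y_k)^2=P_+(y)-P_-(y),$$
where $P_\pm$ have coefficients in $\N_0$ and positive constant terms. Then $P_+\ge P_-\ge1$ on~$\N_0^k$.

We first construct the graph. Let $m:=6k+5$. Add to $W_m$ disjoint triangles $T_j=\{t_j^i\mid i\in\Z_3\}$ for $j=1,\dots,k$. Join each of the $3k$ new vertices to the ends of its own edge among $\{4,5\},\{6,7\},\dots,\{6k+2,6k+3\}$. The resulting graph $L$ is an extension of~$W_m$.

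For $d\in\N_0^k$, define a graph $B^d$ by replacing each vertex $t^i_j$ of~$L$ with the set $\{t^i_j\}\times\{0,1\}^{d_j}$. The vertex $(t^i_j,\epsilon)$ has the same neighbours in~$C$ as $t^i_j$. It is adjacent to $(t^{i+1}_j,\epsilon')$ if and only if $\epsilon\le\epsilon'$ in every coordinate. There is an obvious homomorphism $B^d\to L$.

For each monomial $y^d$, take as many copies of $B^d$ as its coefficient in~$P_+$, and identify the vertices~$h$ of all these graphs to one vertex~$a$. This gives a graph~$G_+$ with a homomorphism to~$L$. In the same way, $P_-$ gives a graph $G_-$ with a vertex~$b$. Let $G$ be the disjoint union of $G_+$, $G_-$, and one isolated vertex.

Next, we count homomorphisms. For a homomorphism $\psi\colon D\to L$, let $y_j(\psi)$ be the number of maps $\epsilon\colon\psi^{-1}(T_j)\to\{0,1\}$ such that $\epsilon(z)\le\epsilon(z')$ whenever $z\sim z'$, $\psi(z)=t^i_j$, and $\psi(z')=t^{i+1}_j$. Then $\psi$ has exactly $\prod_jy_j(\psi)^{d_j}$ lifts to~$B^d$.

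Now let $K$ be connected, $v\in V(K)$, and $\psi\colon K\to L$. A lift of $\psi$ to~$G_+$ sends $\psi^{-1}(h)$ to~$a$. The edges at these vertices impose no condition, because $a$ is adjacent to every vertex lying over~$C$. Each component $D$ of $K\setminus\psi^{-1}(h)$ is lifted independently, into one of the copies of the graphs~$B^d$. The same holds for~$G_-$. Therefore
\begin{equation}
\label{eq.count}
\xi_{K,v}(a)=\sum_{\psi}\prod_DP_+(y(\psi|_D)),\qquad\xi_{K,v}(b)=\sum_{\psi}\prod_DP_-(y(\psi|_D)),
\end{equation}
where the sums run over all $\psi\colon K\to L$ with $\psi(v)=h$.

$(2)\Rightarrow(1)$. Let $\xi_{K,v}$ be a positive multiple of $e_a+e_b$. The components of $K$ not containing~$v$ contribute only a positive factor, so we may assume that $K$ is connected. The vertex $v$ has a neighbour, as $\xi_{K,v}$ is not constant. Hence the sums in \eqref{eq.count} are non-empty and each product has at least one factor. Since $P_+\ge P_-\ge1$, equality of the two sums forces $P_+(y)=P_-(y)$ for every $y=y(\psi|_D)$ that occurs. This gives an integer root of~$Q$.

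$(1)\Rightarrow(2)$. Every integer is a difference of two integers that are at least~$3$. So, there is $y\in\N^k$ with all $y_j\ge3$ and $P_+(y)=P_-(y)$. Let $K$ be $W_m$ together with a path $z_j^1,\dots,z_j^{y_j-1}$ for each~$j$, where $z^i_j$ is also joined to the two neighbours of $t^i_j$ in~$C$. By Lemma~\ref{L.wheel}(1) and~(2), there is exactly one homomorphism $\psi\colon K\to L$, namely the identity on $W_m$ extended by $z^i_j\mapsto t^i_j$. In particular, every homomorphism $K\to G$ sends $h$ to $a$ or~$b$. The graph $D=K\setminus\{h\}$ is connected. The number $y_j(\psi|_D)$ counts the non-decreasing $0$--$1$ sequences of length $y_j-1$, so it equals~$y_j$. By \eqref{eq.count}, $\xi_{K,h}=P_+(y)(e_a+e_b)$.
\end{proof}

\section{Preliminaries: Quantum groups defined by intertwiners}
\label{sec.prelimQG}

\subsection{Tannaka--Krein duality}

By a \emph{quantum group of dimension~$n$}, we mean an orthogonal compact matrix quantum group (CMQG) $\GGr=(O(\GGr),u)$. So, $u$ is an orthogonal $n\times n$ matrix whose self-adjoint entries generate the Hopf $*$-algebra $O(\GGr)$, with $\Delta(u_{ij})=\sum_lu_{il}\otimes u_{lj}$. Equalities and inclusions of quantum groups are always meant to respect~$u$. The intertwiner spaces are
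$$\Mor(u^{\otimes k},u^{\otimes l})=\{T\mid Tu^{\otimes k}=u^{\otimes l}T\},\qquad\Fix(u^{\otimes k})=\Mor(1,u^{\otimes k}).$$
By Frobenius reciprocity, $\Mor(u^{\otimes k},u^{\otimes l})$ is obtained from $\Fix(u^{\otimes(k+l)})$ by rearranging the indices.

Let $\Set$ be a set of linear maps between tensor powers of~$\C^n$. We write $\GGr(\Set)$ for the quantum group given by the universal $*$-algebra in which $u$ is orthogonal with self-adjoint entries and all elements of $\Set$ are intertwiners. We use Woronowicz's theorem in the following form.

\begin{thm}[\cite{Wor88}]
\label{T.TK}
The intertwiner spaces of $\GGr(\Set)$ are spanned by the maps obtained from $\Set$, the identities, and $\sum_ie_i\otimes e_i$ by tensor products, compositions, and adjoints. Every quantum group equals $\GGr(\Set)$, where $\Set$ is the set of its intertwiners.
\end{thm}

The quantum group \emph{associated} to a graph $G$ and a graph category~$\Cat$ is $\GGr(\{T^G_\KG\mid\KG\in\Cat\})$. Its intertwiner spaces are spanned by these matrices \cite[Theorem~8.2]{MR19}. Theorem~\ref{T.TK} shows that the following are equivalent:
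\begin{enumerate}
\item $\GGr$ arises from~$G$;
\item $\GGr=\GGr(\Set)$ for some set $\Set$ of matrices of the form $T^G_\KG$;
\item every $\Fix(u^{\otimes k})$ is spanned by homomorphism vectors of~$G$.
\end{enumerate}
In that case, $\GGr$ is associated to the category of all $\KG$ for which $T_\KG^G$ is an intertwiner.

\subsection{Semidirect products}

Let $H\subset S_n$, let $A\trianglelefteq\Z_2^{*n}$ be $H$-invariant, and put $\Gamma=\Z_2^{*n}/A$. The quantum group $\hat\Gamma\rtimes H$ has the algebra of functions $H\to\C\Gamma$ and the fundamental representation
$$u_{ij}(\sigma)=\delta_{i\sigma(j)}g_i,\qquad\sigma\in H.$$
It determines $H$ and~$A$, since the $u_{ij}^2$ are the coordinate functions of~$H$ and $\sum_ju_{ij}=g_i$. The largest of these quantum groups is defined by a single partition \cite{RW15}:
\begin{equation}
\label{eq.RW}
\GGr(\{T_\Pi\})=\widehat{\Z_2^{*n}}\rtimes S_n.
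\end{equation}
In particular, $T_\Pi$ is an intertwiner of every $\hat\Gamma\rtimes H$. So, if such a product arises from~$G$, then it is associated to a category containing~$\Pi$.

\section{CMQGs associated to graph categories containing $\Pi$}
\label{sec.QG}

\subsection{Non-negative intertwiners}

\begin{thm}
\label{T.nonneg}
Let $\Set$ be any set of vectors with non-negative entries in tensor powers of~$\C^n$. Let $H\subset S_n$ be the group of permutations fixing every $\xi\in\Set$. Let $A\trianglelefteq\Z_2^{*n}$ be the normal subgroup generated by all $g_\iw$ with $\iw\in\supp\xi$, $\xi\in\Set$. Then
$$\GGr(\{T_\Pi\}\cup\Set)=\hat\Gamma\rtimes H,\qquad\Gamma=\Z_2^{*n}/A.$$
\end{thm}
\begin{proof}
The supports are $H$-invariant, hence so is~$A$. By \eqref{eq.RW}, the algebra of the left-hand side is the quotient of $\bigoplus_{\sigma\in S_n}\C\Z_2^{*n}$ by the $*$-ideal generated by the relations $u^{\otimes k}\xi=\xi$ for $\xi\in\Set$. This quotient can be computed in each summand separately. In the summand indexed by~$\sigma$, the relations read
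\begin{equation}
\label{eq.rel}
\xi(\sigma^{-1}(\iw))\,g_\iw=\xi(\iw)\,1\qquad\text{for all $\xi\in\Set$ and all }\iw.
\end{equation}
If $\sigma\in H$, they say that $g_\iw=1$ for $\iw\in\supp\xi$, so the summand becomes $\C\Gamma$. If $\sigma\notin H$, then $\xi(\sigma^{-1}(\iw))\ne\xi(\iw)$ for some $\xi$ and~$\iw$. Multiplying \eqref{eq.rel} by its adjoint gives $\xi(\sigma^{-1}(\iw))^2\,1=\xi(\iw)^2\,1$. The two squares are different, because the entries are non-negative. Hence the summand becomes zero. What remains is the algebra of $\hat\Gamma\rtimes H$ with its fundamental representation.
\end{proof}

\begin{rem}[Gromada's theorem]
For skew graph categories, one uses the matrices $\hat T^G_\KG$ that count injective homomorphisms. They are non-negative too, and $T_\Pi$ is the sum of those given by $\Pi$ and by its one-vertex quotient. So, Theorem~\ref{T.nonneg} applies. In the notation of \cite[Proposition~4.16]{Gro20}, the fixed vectors are spanned by the sums $\sum_{\sigma\in\Aut K}e_{\sigma(\aw)}$ with $g_\aw\in F(K)$. We get $H=\Aut K$ and $A=F(K)$, which is \cite[Theorem~4.18]{Gro20}.
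\end{rem}

\subsection{The classification}

\begin{thm}
\label{T.class}
Let $G$ be a graph. A quantum group is associated to $G$ and some graph category containing~$\Pi$ if and only if it equals $\hat\Gamma\rtimes H$, where $H$ is $G$-closed and $\Gamma=\Z_2^{*n}/A$ for an $M_G(H)$-invariant normal subgroup~$A$.

For a given category $\Cat\ni\Pi$, the group $H$ is the common stabilizer of the vectors $\xi_{K,\aw}$ with $(K,\emptyset,\aw)\in\Cat$, and $A$ is normally generated by the elements $g_{\phi(\aw)}$, where $(K,\emptyset,\aw)\in\Cat$ and $\phi\colon K\to G$ is a homomorphism.
\end{thm}
\begin{proof}
Let $\Pi\in\Cat$ and put $\Set:=\{\xi_{K,\aw}\mid(K,\emptyset,\aw)\in\Cat\}$. The associated quantum group is $\GGr(\{T_\Pi\}\cup\Set)$. By Theorem~\ref{T.nonneg}, it equals $\hat\Gamma\rtimes H$ with $H$ and $A$ as stated. Since $\Set\subset\Vect_G^H$, the group $H$ is $G$-closed, and $M_G(H)$ maps the set of normal generators of~$A$ into itself. So, $A$ is $M_G(H)$-invariant.

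Conversely, let $H$ be $G$-closed and let $A$ be $M_G(H)$-invariant. We define a set $\Set\subset\Vect_G^H$ with two kinds of elements. First, for each $\xi_{K,\aw}\in\Vect_G^H$, we include the vector $\xi_{K,\tilde\aw}$ with doubled labels $\tilde\aw=a_1a_1\cdots a_ka_k$. It has the same stabilizer as $\xi_{K,\aw}$, and $g_\iw=e$ for all $\iw$ in its support. Secondly, for each word $\aw$ with $g_\aw\in A$, we include the vector from Lemma~\ref{L.monoid}(2). Its support contains~$\aw$ and consists of words representing elements of~$A$.

The stabilizer of $\Set$ is $H$, because $H$ is $G$-closed, and the supports generate exactly~$A$. By Theorem~\ref{T.nonneg}, the category generated by $\Pi$ and the corresponding labelled graphs gives $\hat\Gamma\rtimes H$.
\end{proof}

\begin{ex}[Edgeless graphs]
If $G$ has no edges, then $\Aut G=S_n$ is the only $G$-closed group and $M_G(S_n)$ consists of all maps $V\to V$. We obtain the easy quantum groups of \cite{RW15}.
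\end{ex}

\begin{ex}[The automorphism group]
For every~$G$, the vector $\xi_{G,12\cdots n}$ is the indicator function of $\End G\subset V^n$. It follows that $\Aut G$ is $G$-closed and that $M_G(\Aut G)=\End G$. So, $\hat\Gamma\rtimes\Aut G$ arises from~$G$ if and only if $A$ is $\End G$-invariant. The sufficiency is \cite[Proposition~5.5]{Gro20}.
\end{ex}

\section{Associating graph categories to CMQGs}
\label{sec.conv}

\subsection{Positive quantum groups}

\begin{defn}
A quantum group is \emph{positive} if every space $\Fix(u^{\otimes k})$ is spanned by vectors with entries in~$\N_0$. It is \emph{rational} if these spaces are spanned by vectors with entries in~$\Z$.
\end{defn}

By Theorem~\ref{T.TK}, the positive quantum groups are exactly the $\GGr(\Set)$, where $\Set$ consists of matrices with entries in~$\N_0$. In particular, graph-theoretic quantum groups are positive.

\begin{lem}
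\label{L.pos}
\leavevmode
\begin{enumerate}
\item The positive quantum subgroups of $\widehat{\Z_2^{*n}}\rtimes S_n$ are exactly the products $\hat\Gamma\rtimes H$.
\item Let $\GGr$ be rational. Suppose that every $\Fix(u^{\otimes k})$ contains a vector $\omega_k$ with entries in~$\N_0$ whose support contains the supports of all its elements. Then $\GGr$ is positive.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A positive quantum subgroup is such a product by Theorem~\ref{T.nonneg}. Conversely, the same theorem shows that $\hat\Gamma\rtimes H$ is defined by $T_\Pi$ and the vectors $\sum_{\sigma\in H}e_{\sigma(\aw)}$ with $g_\aw\in A$. Here, the word $\aw=1122\cdots nn$ ensures that the stabilizer is~$H$.

(2) For an integer vector $\xi\in\Fix(u^{\otimes k})$ and large~$N$, the vector $\xi+N\omega_k$ has entries in~$\N_0$.
\end{proof}

\subsection{Graphs that produce every possible quantum group}

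We view the symmetric group $S_{n+1}$ on $\{0,\dots,n\}$ as a quotient of $\Z_2^{*n}$ via $g_i\mapsto(0\;i)$. The kernel is $S_n$-invariant. This defines the finite quantum group $\hat S_{n+1}\rtimes S_n$, a non-easy example of the kind studied in \cite{Maa18}.

\begin{thm}
\label{T.core}
For a graph $G$ on $n\ge3$ vertices, the following are equivalent.
\begin{enumerate}
\item $G$ is a projective core.
\item The quantum groups arising from~$G$ are exactly the positive quantum groups containing $\Aut G$.
\item Every product $\hat\Gamma\rtimes H$ with $H\supset\Aut G$ arises from~$G$.
\item $\hat S_{n+1}\rtimes S_n$ arises from~$G$.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$. Homomorphism vectors have entries in $\N_0$ and are $\Aut G$-invariant, which gives one inclusion. Conversely, let $\GGr\supset\Aut G$ be positive. Then $\Fix(u^{\otimes k})$ is spanned by $\Aut G$-invariant vectors with entries in~$\N_0$. By Proposition~\ref{P.power}, it is spanned by homomorphism vectors of~$G$.

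The implication $(2)\Rightarrow(3)$ follows from Lemma~\ref{L.pos}(1), and $(3)\Rightarrow(4)$ is trivial.

$(4)\Rightarrow(1)$. By Theorem~\ref{T.class}, the kernel $A$ of $\Z_2^{*n}\to S_{n+1}$ is $M_G(S_n)$-invariant. Suppose that some $\tau\in M_G(S_n)$ is neither bijective nor constant. Then there are distinct $a,b,c\in V$ with $\tau(b)=\tau(c)\ne\tau(a)$. The element $g_ag_bg_a$ is mapped to $(a\;b)$, which commutes with $(0\;c)$. Hence $(g_ag_bg_ag_c)^2\in A$. Applying $\tau$ gives $(g_{\tau(a)}g_{\tau(b)})^4\in A$. This is false, since $g_{\tau(a)}g_{\tau(b)}$ is mapped to a $3$-cycle. So, Proposition~\ref{P.crit} applies.
\end{proof}

\begin{ex}[Complete graphs]
For $n\ge3$, the quantum groups arising from $K_n$ are exactly the positive ones containing~$S_n$. They include all products $\hat\Gamma\rtimes S_n$, easy or not.

They also include the anticommutative orthogonal group $O_n^{-1}$ of \cite{BBC07}, although its defining intertwiner $\Sigma(e_i\otimes e_j)=(2\delta_{ij}-1)\,e_j\otimes e_i$ has negative entries. Indeed, the map $E(e_i\otimes e_j)=\delta_{ij}\sum_le_l\otimes e_l$ is an intertwiner of every quantum group. So, $\Sigma$ may be replaced by $1+E-\Sigma$, whose entries are $0$ and~$1$.
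\end{ex}

\subsection{All graph-theoretic quantum groups}

\begin{thm}
\label{T.all}
\leavevmode
\begin{enumerate}
\item For $n\ge8$, a quantum group of dimension~$n$ is graph-theoretic if and only if it is positive. In that case, it arises from the graph~$G_n$ of Example~\ref{E.Gn}.
\item For $2\le n\le7$, there is a positive quantum group of dimension~$n$ that is not graph-theoretic. For $3\le n\le 7$, it can be chosen as a group dual~$\hat\Gamma$.
\end{enumerate}
\end{thm}
\begin{proof}
Item (1) is Theorem~\ref{T.core} for the rigid projective core~$G_n$. We prove~(2).

\emph{The case $3\le n\le7$.} Assign distinct primes $m_{ij}$ to the two-element subsets $\{i,j\}\subset V$. Let $\Gamma=\Z_2^{*n}/A$ be the Coxeter group with the relations $(g_ig_j)^{m_{ij}}=e$. The order of $g_ig_j$ in~$\Gamma$ is exactly $m_{ij}$ \cite[Sect.~5.4]{Hum90}. The quantum group $\hat\Gamma=\hat\Gamma\rtimes\{e\}$ is positive by Lemma~\ref{L.pos}(1).

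We claim that a non-constant map $\tau$ with $\tau(A)\subset A$ is the identity. Whenever $\tau(i)\ne\tau(j)$, the prime $m_{\tau(i)\tau(j)}$ divides $m_{ij}$, so $\{\tau(i),\tau(j)\}=\{i,j\}$. Fix such a pair $i,j$ and any third index~$l$. The value $\tau(l)$ differs from one of $\tau(i),\tau(j)$, say from $\tau(i)$. Then $\tau(i)\in\{i,j\}\cap\{i,l\}$, so $\tau$ fixes $i$, $j$, and~$l$. This proves the claim.

If $\hat\Gamma$ arises from~$G$, then $A$ is $\End G$-invariant by Theorem~\ref{T.class} and Lemma~\ref{L.monoid}(1). So, it suffices to find an endomorphism of~$G$ that is neither constant nor the identity. This is trivial for edgeless~$G$. For other loopless graphs, it follows from Theorem~\ref{T.HP}, as they have no constant endomorphisms. Suppose that $v$ has a loop. If $v$ has a neighbour $w\ne v$, we fix $w$ and send everything else to~$v$. Otherwise, we fix $v$ and use a non-identity endomorphism of $G\setminus\{v\}$. One exists by Theorem~\ref{T.HP} if that graph is loopless, and we take a constant map if it is not.

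\emph{The case $n=2$.} Let $\GGr\subset O_2$ be the dihedral group generated by $\diag(1,-1)$ and the rotation~$R$ by $\pi/3$. It is stable under $\sqrt3\mapsto-\sqrt3$, so averaging over~$\GGr$ shows that it is rational. It contains all matrices $\diag(\pm1,\pm1)$, so its fixed vectors are supported on words in which both letters occur an even number of times. The sum of the vectors of all pair partitions is fixed by $O_2$ and is positive on every such word. Thus $\GGr$ is positive by Lemma~\ref{L.pos}(2).

Suppose that $\GGr$ arises from~$G$. It does not contain the transposition of the coordinates, so exactly one vertex of~$G$, say~$1$, has a loop. Whether or not $1\sim2$, a homomorphism to $G$ remains one if its value at a single vertex is changed to~$1$.

Let $\xi=\xi_{K,\aw}\ne0$ be fixed by~$\GGr$ and let a vertex $x$ occur $s\ge1$ times in~$\aw$. Move the corresponding $s$ tensor factors to the front. Let $U$ be the smallest subspace with $\xi\in U\otimes(\C^2)^{\otimes(k-s)}$. It is non-zero, $\GGr$-invariant, and contained in $\spanlin\{e_1^{\otimes s},e_2^{\otimes s}\}$. If $s=1$, then $U=\C^2$ by irreducibility, so some homomorphism sends $x$ to~$2$. Changing this value gives two words in $\supp\xi$ that differ in one position, contradicting the parity condition. So, $s\ge2$. For $\alpha e_1^{\otimes s}+\beta e_2^{\otimes s}\in U$, the invariance under~$R$ gives
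$$\alpha(\sqrt3)^j+\beta(-\sqrt3)^{s-j}=0\qquad\text{for }0<j<s.$$
A non-zero solution exists only for $s=2$, and then $\alpha=\beta$. As this holds for every~$x$, the vector $\xi$ is a multiple of the vector of a pair partition. Hence $O_2$ fixes all fixed vectors of~$\GGr$, so $O_2\subset\GGr$, which is absurd.
\end{proof}

\begin{rem}
For $n\ge8$, every $\hat\Gamma\rtimes H$ is therefore graph-theoretic. For instance, $H$ may be the alternating group, which is not the automorphism group of any graph on $n$ vertices and so does not occur in \cite[Theorem~4.18]{Gro20}.

On the other hand, positivity is a real restriction. Let $P$ be the orthogonal projection onto a line spanned by a real vector~$w$. The group $\{1,2P-1\}$ has $\Fix(u)=\C w$. It is not positive for $w=e_1-e_2$, nor for $w=e_1+\sqrt2e_2$.
\end{rem}

If the fundamental representation may be changed, then only the arithmetic obstruction remains.

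\begin{cor}
\leavevmode
\begin{enumerate}
\item A quantum group of dimension $n\ge8$ that fixes the vector $(1,\dots,1)$, such as a quantum permutation group, is graph-theoretic if and only if it is rational.
\item A compact quantum group is isomorphic to a graph-theoretic one if and only if it is isomorphic to a rational one.
\end{enumerate}
\end{cor}
\begin{proof}
Graph-theoretic quantum groups are rational. For (1), apply Lemma~\ref{L.pos}(2) with $\omega_k=(1,\dots,1)^{\otimes k}$, and then Theorem~\ref{T.all}.

For (2), let $(O(\GGr),u)$ be rational of dimension~$n$. Choose $d\ge3$ with $N:=d^2>n$. The reflection $R$ exchanging the unit vectors $e_N$ and $\frac1d(1,\dots,1)$ is an orthogonal matrix with rational entries. So, $R(u\oplus1_{N-n})R$ is another orthogonal fundamental representation of~$\GGr$. Its spaces of fixed vectors are spanned by integer vectors, and it fixes $(1,\dots,1)$. Now use~(1).
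\end{proof}

\subsection{Undecidability for a general graph}

We finish by showing that the data in Theorem~\ref{T.class} cannot be computed from~$G$. Taking $\Gamma$ trivial in that theorem, we see that a permutation group arises from~$G$ if and only if it is $G$-closed.

\begin{thm}
\label{T.undec}
No algorithm decides, given a loopless graph $G$ and two vertices $a\ne b$, whether the group $H=S_{\{a,b\}}\times S_{V\setminus\{a,b\}}$ arises from~$G$.
\end{thm}
\begin{proof}
Given a polynomial~$Q$, take $G,a,b$ from Proposition~\ref{P.H10}. If $Q$ has an integer root, then $H$ is the stabilizer of a homomorphism vector. So, it is $G$-closed and arises from~$G$.

Conversely, suppose that $H$ arises from~$G$. Then its two-dimensional space $\Fix(u)$ is spanned by homomorphism vectors. One of them has the form
$$\xi_{K,v}=\alpha(e_a+e_b)+\beta\sum_{x\ne a,b}e_x\qquad\text{with }\alpha\ne\beta.$$
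As this vector is not constant, $v$ is not isolated in~$K$. Hence no homomorphism sends $v$ to the isolated vertex of~$G$. So, $\beta=0$ and $\alpha>0$, and $Q$ has an integer root by Proposition~\ref{P.H10}.

The existence of an integer root of a given integer polynomial is undecidable \cite{Mat70}, and the theorem follows.
\end{proof}

\end{document}
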